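\documentclass{amsart}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\Tq}{\mathcal{T}_{q}}
\newcommand{\Fq}{\mathcal{F}_{quad}}
\newcommand{\Gq}{\mathcal{F}_{iso}}
\newcommand{\hD}{\widehat{D}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\Mix}{\mathrm{Mix}}
\newcommand{\Br}{\mathrm{Bar}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Emb}{Emb}
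\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[The structure of the category $\mathcal{F}_{quad}$]{Generic representations of orthogonal groups: simple functors, projective functors and blocks of the category $\mathcal{F}_{quad}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study Vespa's category $\Fq$ of functors on nondegenerate quadratic spaces, over any finite field. We split it as a product indexed by the possibly degenerate quadratic spaces, classify its simple objects, and decompose every standard projective functor into indecomposable summands. This proves two conjectures of Vespa. We also describe the blocks and the extension groups between simple objects in terms of finite groups and of the category $\F$ of functors between vector spaces. As an application, we find the optimal growth condition which forces an object of $\Fq$ to come from $\F$.

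\medskip
\noindent\textit{Mathematics Subject Classification:} 18A25, 16D90, 20C20, 18G15.

\noindent\textit{Keywords}: functor categories; quadratic forms over finite fields; simple functors; projective covers; M\"obius inversion.
\end{abstract}

\maketitle

\section*{Introduction}

Vespa introduced the category $\Fq$ in \cite{V1} as a counterpart, for the orthogonal groups over $\FF$, of the category $\F$ of generic representations of the general linear groups. Its objects are the functors on a category $\Tq$ of nondegenerate quadratic spaces in which every embedding has been given a retraction. It receives exact, fully faithful functors $\iota:\F\to\Fq$ and $\kappa:\Gq\to\Fq$, where $\Gq$ is the product of the categories of modules over the orthogonal groups of all quadratic spaces, degenerate or not. Both functors preserve simple objects. Two further infinite families of simple objects were found in \cite{V2}, as composition factors of certain mixed functors.

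In \cite{V3}, Vespa set out a programme for classifying the simple objects by decomposing the standard projective functors $P_V$. She defined the rank filtration $P_V^{(i)}$, identified its two ends, and carried out the decomposition for the two planes $V=H_0$ and $V=H_1$. She deduced the list of the simple functors which are nonzero on a plane, and proved that all polynomial functors come from $\F$. A decomposition of $P_V$ indexed by the subspaces of $V$ is announced there as work in progress; we do not know of a published version. She also made two conjectures.
\begin{itemize}
\item[(I)] Every simple object of $\Fq$ is a subfunctor of $\iota(S)\otimes\kappa(T)$ for some simple objects $S$ of $\F$ and $T$ of $\Gq$ \cite[Introduction]{V2}.
\item[(II)] The isotropic functor $\kappa(iso_D)$ is projective if $D$ is nondegenerate. Otherwise it is not projective, and its projective cover is a generalized mixed functor \cite[\S 3.3.2]{V3}.
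\end{itemize}

Here we complete this programme for all $V$, and over any finite field $K$. We first show that the rank filtration always splits, and that the splitting comes from a decomposition of the whole category. Let $\mathcal S$ be a set of representatives of the isometry classes of possibly degenerate quadratic spaces.

\begin{thm*}
There is an equivalence $\Fq\simeq\prod_{D\in\mathcal S}\F_D$, where $\F_D$ is the category of functors on an explicit category of linear algebra, and $\F_0=\iota(\F)$. For each $V$ there is a decomposition into mixed functors, indexed by the subspaces of $V$,
$$P_V=\bigoplus_{A\subset V}P_{V,A},\qquad\text{with}\qquad P_V^{(i)}=\bigoplus_{\dim A\le i}P_{V,A}.$$
\end{thm*}

Our main result gives the simple objects and the indecomposable projectives.

\begin{thm*}
\begin{enumerate}
\item The simple objects of $\Fq$ are indexed by the triples $(D,M,S)$, where $D\in\mathcal S$, $M$ is a simple $K[O(D)]$-module and $S$ is a simple object of $\F$. Their values are
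$$L(D,M,S)(W)=\bigoplus_{A\subset W,\ A\simeq D}M\otimes S(A^\bot/\Rad A).$$
\item Each $L(D,M,S)$ has an explicit projective cover $P(D,M,S)$. For every $V$, the decomposition of $P_V$ into indecomposable summands is
$$P_V\simeq\bigoplus_{A\subset V}\ \bigoplus_{M,S}P(A,M,S)^{\oplus\, d_M\dim S(A^\bot/\Rad A)},\qquad d_M=\frac{\dim M}{\dim\End(M)}.$$
\end{enumerate}
\end{thm*}

\begin{cor*}
Conjectures {\rm(I)} and {\rm(II)} hold, over every finite field.
\end{cor*}

We then find the finest product decomposition of $\Fq$. In the next statement $G_D$ is a certain extension of $O(D)$ by the additive group of $\Rad D\otimes\Rad D$.

\begin{thm*}
If $D$ is nondegenerate, the blocks of $\F_D$ correspond to the pairs formed by a block of $K[O(D)]$ and a block of $\F$. If $D$ is degenerate, they correspond to the blocks of $K[G_D]$.
\end{thm*}

In \cite[\S 3.3.4]{V3}, $\kappa$ is shown to preserve extension groups between modules over $O(H_0)$ or over $O(H_1)$. The argument uses the projectivity of $\kappa(iso_D)$, which fails for degenerate $D$. The conclusion nevertheless holds in general.

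\begin{thm*}
The functors $\iota$ and $\kappa$ induce isomorphisms on all extension groups. Moreover, the extension groups between any two simple objects of $\F_D$ are the hyperextension groups of two explicit complexes of $O(D)$-equivariant objects of $\F$.
\end{thm*}

Finally, in Vespa's theorem on polynomial functors, polynomiality can be replaced by an exponential bound, with an optimal constant.

\begin{thm*}
If $F$ is an object of $\Fq$ which is not in the image of $\iota$, then
$$\liminf_{\dim W\to\infty}\frac{\dim F(W)}{|K|^{\dim W}}\ \ge\ \frac{1}{|K|(|K|-1)},$$
and equality is attained.
\end{thm*}

These results reduce questions about $\Fq$ to questions about $\F$ and about finite groups. Such a reduction cannot be avoided, since $\F$ and the categories of $K[O(H)]$-modules, for $H$ nondegenerate, are direct factors of $\Fq$.

Several of the tools come from earlier work. The idempotents of Section \ref{s2} are obtained by M\"obius inversion in a semilattice \cite{Sol}. This method underlies Vespa's description of $\Gq$ in \cite{V1} and was developed by Djament and Vespa in \cite[Appendix C]{DV1}; Stein \cite{St} gave a general version for semigroups. We analyse simple functors on a space of minimal dimension, as Kuhn does for $\F$ \cite{K2}. The categories $\F_D$ are quadratic analogues of Djament's Grassmannian functor categories \cite{Dj}, and the complexes of Section \ref{s4} are of the kind introduced by Dold and Puppe \cite{DP}. Polynomial functors on hermitian spaces have been studied in a much wider setting in \cite{DV2}.

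\section{The categories $\F$ and $\Fq$: background and notation}\label{s1}

Throughout, $K$ is a finite field of characteristic $p$. We write $\E$ for the category of $K$-vector spaces, $\E^f$ for the subcategory of finite dimensional ones, and $K[E]$ for the vector space with basis a set $E$. The papers \cite{V1,V2,V3} treat the case $K=\FF$.

\subsection{Quadratic spaces}
A quadratic space is an object $D$ of $\E^f$ with a quadratic form $q$. Its polar form is $B(x,y)=q(x+y)-q(x)-q(y)$. The radical $\Rad D$ is the kernel of $B$, and $D$ is nondegenerate if $\Rad D=0$. An embedding is an injective linear map which preserves $q$, and $\Emb(D,W)$ is the set of embeddings of $D$ in $W$.

Write $D=D'\bot R$ with $R=\Rad D$ and $D'$ nondegenerate, and put
$$\hD=D'\bot(R\oplus R^*),\qquad q(r,\lambda)=q(r)+\lambda(r).$$
This is a nondegenerate space containing $D$, in which $D^\bot=R$. We use Witt's theorem in the following form \cite[\S4, Th\'eor\`eme 1]{Bou}: an isometry between two subspaces of a nondegenerate space extends to an isometry of that space.

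\subsection{The category $\Fq$}
The objects of $\Tq$ are the nondegenerate quadratic spaces. A morphism from $V$ to $W$ is a class of diagrams of embeddings $V\to X\leftarrow W$, with $X$ nondegenerate. The equivalence relation is generated by composition with embeddings of $X$ in other nondegenerate spaces. Each class thus has a representative $V\to W\bot W'\hookleftarrow W$. Its composite with $W\xrightarrow{\alpha}Z\bot Z'\hookleftarrow Z$ is represented by
$$V\to W\bot W'\xrightarrow{\alpha\bot\id}Z\bot Z'\bot W'\hookleftarrow Z.$$
The rank of a morphism is the dimension of the intersection of the images of $V$ and $W$ in $X$.

The category $\Fq$ consists of the functors $\Tq\to\E$. Its standard projective objects are the $P_V=K[\Hom_{\Tq}(V,-)]$, and $P_V^{(i)}$ is the subfunctor spanned by the morphisms of rank at most $i$. The category $\F$ consists of the functors $\E^f\to\E$, with standard projectives $P^\F_U=K[\Hom(U,-)]$. We need three constructions from \cite{V1} and \cite[\S\S1--2]{V2}.
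\begin{itemize}
\item The functor $\iota:\F\to\Fq$ is precomposition with the functor $\Tq\to\E^f$ which sends $V\to W\bot W'\hookleftarrow W$ to the component $V\to W$.
\item The isotropic functor is $\kappa(iso_D)(W)=K[\Emb(D,W)]$. The morphism $W\xrightarrow{\alpha}Z\bot Z'\hookleftarrow Z$ sends $[h]$ to $[\alpha h]$ if $\alpha h(D)\subset Z$, and to $0$ otherwise. We identify $\Gq$ with $\prod_{D\in\mathcal S}K[O(D)]\text{-mod}$, so that $\kappa(M)=\kappa(iso_D)\otimes_{K[O(D)]}M$ for a $K[O(D)]$-module $M$.
\item For a vector space $C$ and a bilinear map $\eta:C\times D\to K$, the mixed functor $\Mix_{C,D,\eta}$ is the subfunctor of $\iota(P^\F_C)\otimes\kappa(iso_D)$ spanned by the $[u]\otimes[h]$ such that $B(u(c),h(d))=\eta(c,d)$ for all $c$ and $d$.
\end{itemize}
That these definitions make sense over any $K$ can be read off from Proposition \ref{pairs} below.

\subsection{The category $\F$}
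We use the following results.
\begin{itemize}
\item[(F1)] For a simple object $S$ of $\F$, let $n(S)$ be the least $n$ with $S(K^n)\ne0$. Then $S\mapsto S(K^{n(S)})$ is a bijection from the isomorphism classes of simple objects to those of simple modules over the groups $GL_n(K)$, $n\ge0$. These modules are absolutely simple, and $\End(S)=K$ \cite{K2}.
\item[(F2)] Each simple object $S$ has a projective cover $Q_S$, and $P^\F_U\simeq\bigoplus_SQ_S^{\oplus\dim S(U)}$ \cite{K2}.
\item[(F3)] The functor $I_U:X\mapsto K^{\Hom(X,U)}$ satisfies $\Hom(F,I_U)\simeq F(U)^*$, and it is the union of its subfunctors of finite length \cite{K1}.
\item[(F4)] The functors $P^\F_U$ are noetherian \cite{PS,SS}.
\end{itemize}
For a finite group $G$, let $\F[G]$ be the category of functors $G\times\E^f\to\E$, that is, of objects of $\F$ with an action of $G$.

We also use two standard facts about functors from a small category to $\E$. First, evaluation at an object $X$ gives a bijection from the isomorphism classes of simple functors which are nonzero at $X$ to those of simple $K[\End(X)]$-modules. Second, restriction to a full subcategory is an equivalence if every object is a retract of an object of that subcategory.

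\section{Splitting of the rank filtration and of the category $\Fq$}\label{s2}

We begin by describing $\Tq$ without diagrams. This exhibits a commuting family of idempotents, which splits first the functors $P_V$ and then the category.

\subsection{The morphisms of $\Tq$}

\begin{defi}
Let $V$ and $W$ be objects of $\Tq$. A pair $(f,A)$, formed by a linear map $f:V\to W$ and a subspace $A$ of $V$, is admissible if
$$q(fa)=q(a)\quad\text{and}\quad B(fv,fa)=B(v,a)\qquad\text{for all }a\in A,\ v\in V.$$
\end{defi}

In this case $f|_A$ is an embedding, because $V$ is nondegenerate. Also $(f,C)$ is admissible for every subspace $C\subset A$.

\begin{prop}\label{pairs}
The map $[V\xrightarrow{(f,h)}W\bot W'\hookleftarrow W]\mapsto(f,\Ker h)$ is a bijection from $\Hom_{\Tq}(V,W)$ to the set of admissible pairs. The rank of $(f,A)$ is $\dim A$, and
\begin{equation}\label{comp}
(g,A')\circ(f,A)=(gf,\,A\cap f^{-1}(A')).
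\end{equation}
\end{prop}

\begin{proof}
Let $\delta=q_V-q_W\circ f$. We have
$$\delta(v+a)-\delta(v)=\delta(a)+B(v,a)-B(fv,fa),$$
so $(f,A)$ is admissible if and only if $\delta$ factors through $V/A$. The map $(f,h)$ preserves the forms if and only if $\delta=q_{W'}\circ h$, and it is then injective since $V$ is nondegenerate. Hence $(f,\Ker h)$ is admissible. Now $f$ is the orthogonal projection to $W$, and $\Ker h$ is the inverse image of $W$. Neither changes when the middle space is embedded in a larger one. So the map is well defined, and the rank is as stated.

For surjectivity, embed the quadratic space $(V/A,\delta)$ in a nondegenerate space $W'$, and let $h$ be the composite $V\to V/A\to W'$.

For injectivity we argue as Vespa does for morphisms of rank zero \cite[\S2.2.1]{V3}. Suppose that $h:V\to W'$ and $h':V\to W''$ give the same pair. Then $h(v)\mapsto h'(v)$ is a well defined isometry between two subspaces of $W'\bot W''$. By Witt's theorem it extends to $\gamma\in O(W'\bot W'')$. After both middle spaces are enlarged to $W\bot W'\bot W''$, the isometry $\id_W\bot\gamma$ carries one diagram to the other.

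Lastly, the composite of the morphisms given by $(f,h):V\to W\bot W'$ and $(g,k):W\to Z\bot Z'$ is given by $(gf,kf,h):V\to Z\bot Z'\bot W'$. This proves \eqref{comp}.
\end{proof}

\subsection{Splitting of the filtration}

\begin{thm}\label{split}
For each object $V$ of $\Tq$ there are subfunctors $P_{V,A}$ of $P_V$, indexed by the subspaces $A$ of $V$, such that
$$P_V^{(i)}=\bigoplus_{\dim A\le i}P_{V,A}\qquad\text{for all }i.$$
If $C$ is a complement of $A$ in $V$ and $\eta=B|_{C\times A}$, then $P_{V,A}\simeq\Mix_{C,A,\eta}$.
\end{thm}

Put $e_A=(\id_V,A)$. Then $e_V$ is the identity of $V$ and $e_Ae_{C}=e_{A\cap C}$. (The idempotent called $e_V$ in \cite{V3} is our $e_0$.) Let $\mu$ be the M\"obius function of the finite lattice of subspaces of $V$. For $(f,A)$ admissible, define
$$\pi_A=\sum_{C\subset A}\mu(C,A)\,e_C,\qquad \langle f,A\rangle=(f,A)\,\pi_A=\sum_{C\subset A}\mu(C,A)\,(f,C).$$
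By M\"obius inversion, $(f,C)=\sum_{A\subset C}\langle f,A\rangle$. In particular, the $\langle f,A\rangle$ with $\dim A\le i$ form a basis of $P_V^{(i)}(W)$.

\begin{lm}\label{rules}
The $\pi_A=\langle\id,A\rangle$ are orthogonal idempotents with sum $1$, and
$$(g,C)\langle f,A\rangle=\begin{cases}\langle gf,A\rangle&\text{if }f(A)\subset C\\0&\text{otherwise,}\end{cases}\qquad
\langle g,A'\rangle\langle f,A\rangle=\begin{cases}\langle gf,A\rangle&\text{if }f(A)=A'\\0&\text{otherwise.}\end{cases}$$
\end{lm}

\begin{proof}
Send $e_C$ to the characteristic function of the set of subspaces of $C$. This defines an isomorphism from the algebra spanned by the $e_C$ to the algebra of functions on the lattice, and it takes $\pi_A$ to the characteristic function of $\{A\}$. The first assertion follows, and we see that $e_C\pi_A$ is $\pi_A$ if $A\subset C$ and is $0$ otherwise.

Let $A_1=A\cap f^{-1}(C)$. By \eqref{comp}, $(g,C)\langle f,A\rangle=(gf,A_1)e_{A_1}\pi_A$, which gives the first formula. Consequently $\langle g,A'\rangle\langle f,A\rangle$ vanishes unless $f(A)\subset A'$. In that case it is $\langle gf,A\rangle$ multiplied by $\sum_{f(A)\subset C\subset A'}\mu(C,A')$. This sum is $1$ if $f(A)=A'$ and $0$ otherwise.
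\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
Let $P_{V,A}(W)$ be the span of the $\langle f,A\rangle$, with $A$ fixed. This is a subfunctor by Lemma \ref{rules}, and the decomposition follows from the basis found above. The pair $(f,A)$ is admissible exactly when $f|_A$ is an embedding and $B(fc,fa)=\eta(c,a)$ for all $c\in C$ and $a\in A$. So $\langle f,A\rangle\mapsto[f|_C]\otimes[f|_A]$ is a bijection onto the basis of $\Mix_{C,A,\eta}(W)$. It is natural by the first formula of Lemma \ref{rules}.
\end{proof}

\subsection{The product decomposition}\label{s23}
Fix a quadratic space $D$ and let $R=\Rad D$.

\begin{defi}
A $D$-space is a finite dimensional vector space $X\supset D$ with a bilinear map $B:X\times D\to K$ which extends the polar form of $D$ and induces a surjection $X\to D^*$. The kernel of this surjection is denoted by $D^\bot$.

A morphism of $D$-spaces is a linear map $f$ which restricts to an element $f|_D$ of $O(D)$ and satisfies $B(fx,fd)=B(x,d)$ for all $x\in X$ and $d\in D$. We write $\M_D$ for the category of $D$-spaces, and $\F_D$ for the category of functors $\M_D\to\E$.
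\end{defi}

Note that $D\cap D^\bot=R$ and that $\M_0=\E^f$. If $X$ is a $D$-space and $U$ a vector space, we make $X\oplus U$ a $D$-space by setting $B(U,D)=0$. For each nondegenerate $V$ and each subspace $A\subset V$ isometric to $D$, choose an isometry $D\to A$. It makes $V$ into a $D$-space, which we denote by $V_A$.

\begin{thm}\label{product}
There is an equivalence $\prod_{D\in\mathcal S}\F_D\simeq\Fq$. It sends $Y\in\F_D$ to the functor
$$V\longmapsto\bigoplus_{A\subset V,\ A\simeq D}Y(V_A),$$
on which $(f,C):V\to W$ acts by $Y(f):Y(V_A)\to Y(W_{f(A)})$ if $A\subset C$, and by zero on the other summands.
\end{thm}

We first describe the $D$-spaces.

\begin{lm}\label{Dspaces}
Let $X$ be a $D$-space and $U$ a vector space.
\begin{enumerate}
\item A morphism $\hD\oplus U\to X$ consists of a morphism $\hD\to X$ and a linear map $U\to D^\bot$. A morphism $X\to\hD\oplus U$ consists of a morphism $X\to\hD$ and a linear map $X/D\to U$.
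\item Each $g\in O(D)$ extends to a morphism $\hD\to X$. The extensions form an affine space over $\Hom(\hD/D,D^\bot)$.
\item We have $X\simeq\hD\oplus(D^\bot/R)$. The pairing $B$ induces a natural exact sequence $0\to D^\bot/R\to X/D\to R^*\to0$.
\item The endomorphisms of $\hD$ form a group $G_D$, and there is an exact sequence
$$1\to N_D\to G_D\to O(D)\to1,\qquad N_D\simeq\Hom(\hD/D,R)\simeq R\otimes R.$$
\end{enumerate}
\end{lm}

\begin{proof}
Point (1) restates the definitions. For (2), let $x$ run through a basis of a complement of $D$ in $\hD$. The image of $x$ must be a vector $y$ with $B(y,gd)=B(x,d)$ for all $d\in D$. Such a vector exists because $X\to D^*$ is surjective, and it is unique modulo $D^\bot$.

For (3), choose a morphism $\hD\to X$ extending $\id_D$, and a complement $U$ of $R$ in $D^\bot$. The resulting morphism $\hD\oplus U\to X$ commutes with the surjections onto $D^*$ and maps the kernel $R\oplus U$ bijectively onto $D^\bot$. So it is an isomorphism. Exactness of the sequence can now be checked on $\hD\oplus U$, where it is clear.

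For (4), an endomorphism of $\hD$ is bijective on $D^\bot=R$ and on the quotient $D^*$, so it is invertible. By (2), $G_D\to O(D)$ is surjective, and its kernel consists of the maps $\id+\nu$ with $\nu\in\Hom(\hD/D,R)$. Finally $\hD/D\simeq R^*$ by (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
Let $\C$ be the category whose objects are the pairs $(V,A)$, with $V$ nondegenerate and $A\subset V$. Its morphisms $(V,A)\to(W,A')$ are the linear maps $f$ such that $(f,A)$ is admissible and $f(A)=A'$.

Given $F\in\Fq$, put $Y(V,A)=\pi_AF(V)$ and let $f$ act by $\langle f,A\rangle$. By Lemma \ref{rules} this is a functor on $\C$, and $F(V)=\bigoplus_AY(V,A)$. The identity $(f,C)=\sum_{A\subset C}\langle f,A\rangle$ shows that $(f,C)$ acts on this sum as in the statement. Conversely, for any functor $Y$ on $\C$, that rule defines a functor $V\mapsto\bigoplus_AY(V,A)$ on $\Tq$, by \eqref{comp}. On it $\pi_A$ is the projection onto $Y(V,A)$, and $\langle f,A\rangle$ acts on this summand by $Y(f)$. The two constructions are therefore quasi-inverse.

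The category $\C$ is the disjoint union, over $D\in\mathcal S$, of the full subcategories $\C_D$ of pairs with $A\simeq D$. By the definitions, $(V,A)\mapsto V_A$ is a fully faithful functor $\C_D\to\M_D$. Every $D$-space has the form $\hD\oplus U$, and so is a retract of $\hD\bot H$ for any nondegenerate $H$ with $\dim H\ge\dim U$. Hence $\C_D$ and $\M_D$ have equivalent functor categories.
\end{proof}

From now on we regard $\F_D$ as a direct factor of $\Fq$. The formula of Theorem \ref{product} gives the following identifications.
\begin{itemize}
\item The inclusion of $\F_0=\F$ is $\iota$. So $\iota(\F)$, shown to be thick in \cite{V3}, is a direct factor.
\item For a $K[O(D)]$-module $M$ and $F\in\F$, the functor $\iota(F)\otimes\kappa(M)$ is the object $X\mapsto M\otimes F(X)$ of $\F_D$, on which $f$ acts by $f|_D\otimes F(f)$.
\item Write $P_X=K[\Hom_{\M_D}(X,-)]$ for a $D$-space $X$. If $A\simeq D$, then $P_{V,A}=P_{V_A}$, because $\pi_{A'}P_{V,A}(W)$ has as a basis the $\langle f,A\rangle$ with $f(A)=A'$.
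\end{itemize}

\begin{rem}
The proofs of this section are unchanged if the functors take their values in modules over an arbitrary commutative ring.
\end{rem}

\section{Simple functors and decomposition of the projective functors $P_V$}\label{s3}

We keep the notation of \S\ref{s23} and compare $\F_D$ with $\F$ in two directions. Let
$$j:G_D\times\E^f\to\M_D,\qquad U\mapsto\hD\oplus U,\quad(g,u)\mapsto g\oplus u.$$
This functor is essentially surjective, so the restriction $j^*:\F_D\to\F[G_D]$ is exact and faithful. In the other direction, define an exact functor
$$L_D:\F[O(D)]\to\F_D,\qquad L_D\Phi(X)=\Phi(D^\bot/R),$$
where $f$ acts through $f|_D$ and the map which it induces on $D^\bot/R$. Then $j^*L_D\Phi$ is $\Phi$, with $G_D$ acting through $O(D)$. Since $j^*$ is faithful, it follows that $L_D$ is fully faithful.

\subsection{Classification of the simple objects}

For a simple $K[O(D)]$-module $M$ and a simple object $S$ of $\F$, put $L(D,M,S)=L_D(M\otimes S)$.

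\begin{thm}\label{simples}
The functors $L(D,M,S)$, for $D\in\mathcal S$ and for $M$ and $S$ taken up to isomorphism, are simple and pairwise non-isomorphic. Every simple object of $\Fq$ is isomorphic to one of them.
\end{thm}

\begin{proof}
By Theorem \ref{product} we may work in one factor $\F_D$. As $\End(S)=K$, the subobjects of $M\otimes S$ in $\F$ are the $M'\otimes S$ with $M'$ a subspace of $M$. So $j^*L(D,M,S)=M\otimes S$ is simple in $\F[G_D]$, and it determines $S$ and $M$. The first assertion follows because $j^*$ is exact and faithful.

Let $Y$ be simple, and let $n$ be minimal such that $Y$ is nonzero on $X=\hD\oplus K^n$. Then $Y(X)$ is a simple $K[\End(X)]$-module. The image of an endomorphism of $X$ contains $D$ and still maps onto $D^*$, so it is a $D$-space. A non-invertible endomorphism thus factors through a $D$-space of smaller dimension, and acts by zero. Hence $Y(X)$ is a simple $K[\Aut(X)]$-module.

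The homomorphism $\Aut(X)\to O(D)\times GL_n(K)$, given by the actions on $D$ and on $D^\bot/R$, is surjective. Its kernel acts trivially on $R$, on $D^\bot/R$ and on $X/D^\bot\simeq D^*$. It is therefore a normal $p$-subgroup, and it acts trivially on $Y(X)$. By (F1), $Y(X)\simeq M\otimes S(K^n)$ for some simple $M$ and $S$ with $n(S)=n$.

The functor $L(D,M,S)$ also vanishes on the $D$-spaces smaller than $X$, so non-invertible endomorphisms act by zero on $L(D,M,S)(X)$ as well. The two simple functors thus have isomorphic nonzero values at $X$, as $K[\End(X)]$-modules. Hence they are isomorphic.
\end{proof}

\begin{rem}\label{Ln}
Let $K=\FF$, and let $D=(x,\alpha)$ be the line with $q(x)=\alpha$. The functor $\Mix_{\alpha,1}$ of \cite{V2} is $P_{\hD}$. Its quotient $\Sigma_{\alpha,1}$ by $G_D=\mathbb Z/2$ sends $X$ to the vector space with basis an affine space over $D^\bot/D$. The filtration of \cite[\S5]{V2} is given by the powers of the augmentation ideal of $\FF[D^\bot/D]$. So the simple functors of \cite{V2} are $L^{d+1}_\alpha=L(D,\FF,\Lambda^d)$.
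\end{rem}

\subsection{Decomposition of $P_V$}

For a $K[G_D]$-module $Q$ and $F\in\F$, define an object of $\F_D$ by
$$\Mix_D(Q,F)(X)=\big(P_{\hD}(X)\otimes_{K[G_D]}Q\big)\otimes F(D^\bot).$$
Since $N_D$ is a $p$-group, $G_D$ and $O(D)$ have the same simple modules. Let $Q_M$ be the projective cover of such a module $M$ \emph{over $K[G_D]$}. Then $K[G_D]\simeq\bigoplus_MQ_M^{\oplus d_M}$, where $d_M=\dim M/\dim\End(M)$. Put
$$P(D,M,S)=\Mix_D(Q_M,Q_S).$$

\begin{thm}\label{proj}
The functor $P(D,M,S)$ is indecomposable and is the projective cover of $L(D,M,S)$. For each object $V$ of $\Tq$,
$$P_V\simeq\bigoplus_{A\subset V}\ \bigoplus_{M,S}P(A,M,S)^{\oplus\,d_M\dim S(A^\bot/\Rad A)},$$
where $M$ runs through the simple $K[O(A)]$-modules and $S$ through the simple objects of $\F$.
\end{thm}

The proof uses an adjunction.

\begin{lm}\label{adj}
Let $Q$ and $F$ be finitely generated and projective. Then $\Mix_D(Q,F)$ is finitely generated and projective, and for $Y\in\F_D$ we have
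$$\Hom_{\F_D}(\Mix_D(Q,F),Y)\simeq\Hom_{\F[G_D]}(Q\otimes F,j^*Y).$$
Moreover, with $G_D$ acting diagonally,
\begin{equation}\label{res}
j^*\Mix_D(Q,F)(U)\simeq Q\otimes K[R\otimes U]\otimes F(R\oplus U).
\end{equation}
\end{lm}

\begin{proof}
The inclusions $\hD\to\hD\oplus U$ and $U\to R\oplus U$ define a morphism $Q\otimes F\to j^*\Mix_D(Q,F)$ in $\F[G_D]$. Composition with it gives a map from the first Hom space to the second, natural in $Q$ and $F$. By Lemma \ref{Dspaces}(1),
\begin{equation}\label{rep}
\Mix_D(K[G_D],P^\F_U)=P_{\hD\oplus U}.
\end{equation}
In this case the Yoneda lemma identifies our map with the identity of $Y(\hD\oplus U)$. The first two assertions follow by taking finite sums and direct summands.

A morphism $\hD\to\hD\oplus U$ is a pair $(\gamma,\psi)$ with $\gamma\in G_D$ and $\psi\in\Hom(\hD/D,U)=R\otimes U$. The right action of $G_D$ on these pairs is free, and the $(1,\psi)$ represent its orbits. For $g\in G_D$ we have $(g\oplus\id)(1,\psi)=(1,\psi g^{-1})g$. This gives \eqref{res}.
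\end{proof}

\begin{proof}[Proof of Theorem \ref{proj}]
Let $P=P(D,M,S)$. By Lemma \ref{adj},
$$\Hom(P,L(D,M',S'))\simeq\Hom_{G_D}(Q_M,M')\otimes\Hom_\F(Q_S,S').$$
This vanishes unless $(M',S')\simeq(M,S)$, and it then has dimension one over the field $\End(M)=\End(L(D,M,S))$. By Theorem \ref{simples}, $P$ has exactly one maximal subfunctor, with quotient $L(D,M,S)$. Since $P$ is finitely generated, every proper subfunctor lies in this maximal one. So $P$ is indecomposable and is the projective cover.

For $A\subset V$ isometric to $D$, Lemma \ref{Dspaces}(3) and \eqref{rep} give
$$P_{V,A}\simeq\Mix_D\big(K[G_D],P^\F_{A^\bot/\Rad A}\big).$$
It remains to decompose $K[G_D]$, to apply (F2), and to sum over $A$ using Theorem \ref{split}.
\end{proof}

For $K=\FF$, the plane $H_0$ contains two lines $(x,0)$ and one line $(x,1)$, while $H_1$ contains three lines $(x,1)$. We recover the summands $\Mix_{0,1}^{\oplus2}\oplus\Mix_{1,1}$ and $\Mix_{1,1}^{\oplus3}$ found in \cite{V3}.

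Lemma \ref{adj} also gives the simple factors of the indecomposable projectives. The multiplicity of $L(D,M',S')$ in $P(D,M,S)$ equals that of $M'\otimes S'$ in the object $Q_M\otimes K[R\otimes-]\otimes Q_S(R\oplus-)$ of $\F[G_D]$.

\subsection{Consequences of the classification and of the decomposition}

\subsubsection{Simple functors as subfunctors of tensor products}
The next result proves conjecture (I).

\begin{prop}
For each triple $(D,M,S)$ there is a simple object $S'$ of $\F$ such that $L(D,M,S)$ embeds in $\iota(S')\otimes\kappa(M)$.
\end{prop}

\begin{proof}
By (F3), $S$ embeds in some $I_U$. Extension by zero of functions from $\Hom(X/D,U)$ to $\Hom(X,U)$ is an injection $I_U(X/D)\to I_U(X)$. It is natural on $\M_D$: if $f:X\to X'$ is a morphism, then $f(D)=D$, so a linear map $u:X'\to U$ vanishes on $D$ if and only if $uf$ does. Objects of $\F$ preserve injections, as these are split. We obtain natural injections
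$$M\otimes S(D^\bot/R)\to M\otimes S(X/D)\to M\otimes I_U(X/D)\to M\otimes I_U(X).$$
Thus $L=L(D,M,S)$ embeds in $\iota(I_U)\otimes\kappa(M)$. As $L$ is generated by one element, (F3) shows that it lies in $\iota(F)\otimes\kappa(M)$ for some $F\subset I_U$ of finite length. Choose such an $F$ of minimal length, and a simple quotient $S'$ of $F$. By minimality the map $L\to\iota(S')\otimes\kappa(M)$ is nonzero, hence injective.
\end{proof}

\subsubsection{Projective covers of the isotropic functors}
We turn to conjecture (II).

\begin{prop}
The projective cover of $\kappa(iso_D)$ is the mixed functor $\Mix_{R^*,D,\eta}$, where $\eta$ is the restriction to $R^*\times D$ of the polar form of $\hD$. The functor $\kappa(iso_D)$ is projective if and only if $D$ is nondegenerate.
\end{prop}

\begin{proof}
By Theorem \ref{split} this mixed functor is $P_{\hD,D}$, the object of $\F_D$ represented by the $D$-space $\hD$. The functor $\kappa(iso_D)$ is $X\mapsto K[O(D)]$. By Lemma \ref{Dspaces}(2), the morphism $\rho:P_{\hD,D}\to\kappa(iso_D)$ given by $[f]\mapsto[f|_D]$ is surjective.

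A morphism from $P_{\hD,D}$ to $L(D,M,S)$ has the form $[f]\mapsto f\cdot y$ with $y\in M\otimes S(0)$, and $f\cdot y$ depends only on $f|_D$. So every morphism to a simple object factors through $\rho$. Hence $\Ker\rho$ lies in every maximal subfunctor of the finitely generated projective $P_{\hD,D}$, and $\rho$ is a projective cover.

It follows that $\kappa(iso_D)$ is projective exactly when $\rho$ is bijective. By Lemma \ref{Dspaces}(2), this happens if and only if $\hD=D$.
\end{proof}

\subsubsection{Noetherianity}

\begin{prop}
The functors $P_V$ are noetherian. Hence $\Fq$ is locally noetherian.
\end{prop}

\begin{proof}
For a $D$-space $X$, Lemma \ref{Dspaces}(1) shows that $j^*P_X$ is, as an object of $\F$, a finite sum of copies of $P^\F_{X/D}$. It is noetherian by (F4). A subfunctor of $P_X$ is determined by its image under $j^*$, so $P_X$ is noetherian. Now apply Theorem \ref{split}.
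\end{proof}

\subsubsection{The blocks of $\Fq$}
Call two simple objects linked if there is a nonzero morphism between their projective covers. The blocks are the classes of the equivalence relation which this generates. The projective covers form a set of finitely generated generators, so the blocks index the indecomposable direct factors of $\Fq$.

\begin{thm}\label{blocks}
\begin{enumerate}
\item If $D$ is nondegenerate, then $\F_D\simeq\F[O(D)]$. The objects $L(D,M,S)$ and $L(D,M',S')$ are in the same block if and only if $M,M'$ are in the same block of $K[O(D)]$ and $S,S'$ are in the same block of $\F$.
\item If $D$ is degenerate, every block of $\F_D$ contains an object $L(D,M,K)=\kappa(M)$. The objects $\kappa(M)$ and $\kappa(M')$ are in the same block if and only if $M,M'$ are in the same block of $K[G_D]$.
\end{enumerate}
\end{thm}

We recall the proof of a classical lemma.

\begin{lm}\label{central}
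If $N$ is a normal $p$-subgroup of a finite group $G$, every central idempotent $e$ of $K[G]$ lies in $K[C_G(N)]$.
\end{lm}

\begin{proof}
Write $e=e'+e''$, with $e'$ supported on the normal subgroup $C_G(N)$ and $e''$ on its complement. Both terms are central. An $N$-conjugacy orbit outside $C_G(N)$ lies in one coset of $N$ and has cardinality divisible by $p$. So $e''$ is in the kernel of $K[G]\to K[G/N]$, which is nilpotent. For large $n$ we obtain $e=e^{p^n}=(e')^{p^n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blocks}]
By Lemma \ref{Dspaces}(1), the morphisms $\hD\oplus U\to\hD\oplus U'$ are the matrices
$$f=\begin{pmatrix}\gamma&\phi\\ \psi&u\end{pmatrix},\qquad\gamma\in G_D,\quad\phi:U\to R,\quad\psi:\hD/D\to U',\quad u:U\to U'.$$

(1) If $R=0$, then $\phi=0$ and $\psi=0$, so $j$ is an equivalence. The space of morphisms from $Q_M\otimes Q_S$ to $Q_{M'}\otimes Q_{S'}$ is $\Hom(Q_M,Q_{M'})\otimes\Hom(Q_S,Q_{S'})$. The description of the blocks follows.

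(2) Suppose that $R\ne0$. Let $n(S)>0$ and $U=K^{n(S)-1}$. Then $Q_S(R\oplus U)\neq0$, so $P(D,M,S)(\hD\oplus U)\ne0$ by \eqref{res}. Some indecomposable summand $P(D,M',S')$ of $P_{\hD\oplus U}$ therefore has a nonzero morphism to $P(D,M,S)$. By \eqref{rep} and (F2) we have $S'(U)\ne0$, that is, $n(S')<n(S)$. By induction, each block contains a simple object with $n(S)=0$, which means $S=K$.

Lemma \ref{adj} gives $\Hom(P(D,M,K),P(D,M',K))\simeq\Hom_{G_D}(Q_M,Q_{M'})$. So modules in the same block of $K[G_D]$ give functors in the same block.

For the converse, let $e=\sum a_gg$ be a block idempotent of $K[G_D]$. By Lemma \ref{central}, each $g$ in its support acts trivially on $N_D=R\otimes R$. Such an element acts on $R$ by a scalar $\lambda_g=\pm1$, and hence on $\hD/D\simeq R^*$ by the same scalar. The map $g\mapsto\lambda_g$ is a character of the centralizer of $N_D$, invariant under conjugation by $G_D$. Therefore
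$$\varepsilon_U=\sum a_g\,(g\oplus\lambda_g\id_U)\in K[\End(\hD\oplus U)]$$
is an idempotent. For $f$ as above and $g'=\gamma g\gamma^{-1}$, we have
$$f\circ(g\oplus\lambda_g)=\begin{pmatrix}\gamma g&\lambda_g\phi\\ \lambda_g\psi&\lambda_gu\end{pmatrix}=(g'\oplus\lambda_{g'})\circ f.$$
Since $a_{g'}=a_g$, this gives $f\varepsilon_U=\varepsilon_{U'}f$. The $\varepsilon_U$ thus define an idempotent endomorphism of the identity functor of $\F_D$. It acts by $0$ or $1$ on each indecomposable projective, and by the same scalar throughout a block. On $\kappa(M)$ it acts as $e$ acts on $M$. So distinct blocks of $K[G_D]$ give distinct blocks of $\F_D$.
\end{proof}

\section{Extension groups in $\Fq$}\label{s4}

By Theorem \ref{product}, there are no extensions between objects of different factors $\F_D$. In one factor, we compute the extension groups between all objects in the image of $L_D$. This covers the simple objects.

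\subsection{Statement of the result}
For a linear map $\phi:R\to E$, let $\Br_\bullet(\phi)$ be the simplicial vector space with $\Br_n(\phi)=E\oplus R^n$ and faces
$$d_i(e,r_1,\dots,r_n)=\begin{cases}(e+\phi(r_1),r_2,\dots,r_n)&i=0\\(e,r_1,\dots,r_i+r_{i+1},\dots,r_n)&0<i<n\\(e,r_1,\dots,r_{n-1})&i=n.\end{cases}$$
The degeneracies insert a zero. For $\psi:E\to R^*$, let $\Br^\bullet(\psi)$ be the cosimplicial vector space dual to $\Br_\bullet(\psi^*)$, so that $\Br^m(\psi)=E\oplus(R^*)^m$.

For $\Phi$ and $\Psi$ in $\F[O(D)]$, define a chain complex and a cochain complex in $\F[O(D)]$ by
$$\Phi_\bullet(U)=\Phi\big(\Br_\bullet(R\xrightarrow{0}U)\big),\qquad\Psi^\bullet(U)=\Psi\big(\Br^\bullet(U\xrightarrow{0}R^*)\big).$$
The differentials are the alternating sums of the faces and of the cofaces. The group $O(D)$ acts simultaneously on $\Phi$ and $R$, and on $\Psi$ and $R^*$. We write $\mathbf{Ext}^*$ for hyperextension groups, that is, for morphisms in the derived category.

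\begin{thm}\label{ext}
For all $\Phi$ and $\Psi$ in $\F[O(D)]$ there is a natural isomorphism
$$\Ext^*_{\Fq}(L_D\Phi,L_D\Psi)\simeq\mathbf{Ext}^*_{\F[O(D)]}(\Phi_\bullet,\Psi^\bullet).$$
\end{thm}

\subsection{Proof of Theorem \ref{ext}}
Replacing $D^\bot/R$ in the definition of $L_D$ by $D^\bot$ or by $X/D$ gives two more exact functors $\F[O(D)]\to\F_D$:
$$L^-\Phi(X)=\Phi(D^\bot),\qquad L^+\Phi(X)=\Phi(X/D).$$
The maps $D^\bot\to D^\bot/R\to X/D$ induce natural transformations $a:L^-\to L_D$ and $b:L_D\to L^+$.

\begin{prop}\label{orth}
The map $\xi\mapsto b\circ L_D(\xi)\circ a$ is an isomorphism
$$\theta:\Ext^*_{\F[O(D)]}(\Phi,\Psi)\to\Ext^*_{\F_D}(L^-\Phi,L^+\Psi).$$
\end{prop}

\begin{proof}
In the variable $\Phi$, the map $\theta$ is a morphism of cohomological functors which turn direct sums into products. By dimension shifting, it is enough to treat the projective generators $\Phi=K[O(D)]\otimes P^\F_U$. The source of $\theta$ is then $\Psi(U)$, in degree $0$. The space $L^-\Phi(X)$ has as a basis the pairs $(g,u)$ with $g\in O(D)$ and $u\in\Hom(U,D^\bot)$.

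Let $X_n$ be the direct sum of $U$ and of $n+1$ copies of $\hD$ amalgamated along $D$. It is a $D$-space. A morphism $X_n\to X$ is a tuple $(f_0,\dots,f_n,u)$, where $u\in\Hom(U,D^\bot)$ and the $f_i:\hD\to X$ are morphisms with a common restriction $g$ to $D$. Omitting one of the $f_i$ defines the faces of an augmented complex
$$\cdots\to P_{X_1}\to P_{X_0}\to L^-\Phi\to0.$$
Evaluated at $X$, it is a direct sum over the pairs $(g,u)$. Each summand is the augmented complex of all tuples of elements of the set of extensions of $g$. This set is nonempty by Lemma \ref{Dspaces}(2), so the summand is exact. We have thus obtained a projective resolution of $L^-\Phi$.

The target of $\theta$ is therefore the cohomology of the complex with terms
$$L^+\Psi(X_n)=\Psi\big((R^*)^{n+1}\oplus U\big).$$
Its cofaces $d^i$ are induced by inserting a zero in position $i$. Coaugment it by the map $\Psi(U)\to\Psi(R^*\oplus U)$ induced by the inclusion. The maps $s$ induced by deleting the first copy of $R^*$ satisfy $sd^0=\id$ and $sd^{i+1}=d^is$. They form a contracting homotopy of the coaugmented complex. So the cohomology is $\Psi(U)$, in degree $0$. Evaluation on the identity of $X_0$ shows that $\theta$ is the coaugmentation, which completes the proof.
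\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
Define complexes in $\F_D$ by
$$\mathbf A_\bullet(X)=\Phi\big(\Br_\bullet(R\hookrightarrow D^\bot)\big),\qquad\mathbf B^\bullet(X)=\Psi\big(\Br^\bullet(X/D\twoheadrightarrow R^*)\big),$$
where a morphism $f$ acts on $\Phi$ and $\Psi$ through $f|_D$. The simplicial space $\Br_\bullet(R\hookrightarrow D^\bot)$ is the \v Cech nerve of the surjection $D^\bot\to D^\bot/R$. For each $X$, a linear section of this surjection provides an extra degeneracy, and any functor preserves it. Hence $\mathbf A_\bullet\to L_D\Phi$ is a quasi-isomorphism. Dually, using Lemma \ref{Dspaces}(3), $L_D\Psi\to\mathbf B^\bullet$ is a quasi-isomorphism.

The terms of these complexes are $\mathbf A_n=L^-(\Phi_n)$ and $\mathbf B^m=L^+(\Psi^m)$. The morphisms of arrows
$$(R\hookrightarrow D^\bot)\to(R\xrightarrow{0}D^\bot/R),\qquad(D^\bot/R\xrightarrow{0}R^*)\to(X/D\twoheadrightarrow R^*)$$
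induce morphisms of complexes $\mathbf A_\bullet\to L_D(\Phi_\bullet)$ and $L_D(\Psi^\bullet)\to\mathbf B^\bullet$. In each degree they are $a$ and $b$. Applying the exact functor $L_D$ and composing with them, we obtain
$$\Theta:\mathbf{Ext}^k(\Phi_\bullet,\Psi^\bullet)\to\mathbf{Ext}^k(\mathbf A_\bullet,\mathbf B^\bullet)=\Ext^k(L_D\Phi,L_D\Psi).$$

This map is compatible with the brutal truncations of the two pairs of complexes. On a single pair of terms $(\Phi_n,\Psi^m)$ it is the isomorphism $\theta$ of Proposition \ref{orth}. By the five lemma, it is an isomorphism once both complexes are truncated to finitely many terms. For fixed $k$, removing the terms with $n>k+1$ or $m>k+1$ changes neither side. So $\Theta$ is an isomorphism.
\end{proof}

\subsection{Consequences}

\begin{cor}
The functors $\iota:\F\to\Fq$ and $\kappa:\Gq\to\Fq$ induce isomorphisms on all extension groups. In particular, for every quadratic space $D$, the trivial $K[O(D)]$-module satisfies
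$$\Ext^*_{\Fq}(\kappa(K),\kappa(K))\simeq H^*(O(D),K).$$
\end{cor}

\begin{proof}
The functor $\iota$ is the inclusion of a direct factor. For $\kappa$, we may work with one $D$ at a time. Regard $K[O(D)]$-modules as constant objects of $\F[O(D)]$. This does not change their extension groups, since a projective module gives a projective object. On constant objects we have $L^-=L_D=L^+=\kappa$, and Proposition \ref{orth} applies.
\end{proof}

For the simple functors of Remark \ref{Ln}, the answer involves only the groups $\Ext_\F^*(\Lambda^a,\Lambda^b)$, which were computed by Franjou \cite{Fr}.

\begin{cor}
For $K=\FF$, $\alpha\in\{0,1\}$ and $a,b\ge0$, we have
$$\Ext^n_{\Fq}(L^{a+1}_\alpha,L^{b+1}_\alpha)\simeq\bigoplus_{i=0}^a\bigoplus_{k=0}^b\Ext_\F^{\,n-i-k}(\Lambda^{a-i},\Lambda^{b-k}).$$
\end{cor}

\begin{proof}
Here $O(D)$ is trivial and $R=\FF$. We have $\Br_\bullet(R\xrightarrow{0}U)=U\oplus E_\bullet$, with $E_\bullet=\Br_\bullet(R\to0)$. Therefore $(\Lambda^a)_\bullet=\bigoplus_i\Lambda^{a-i}\otimes\Lambda^i(E_\bullet)$. The space $\Lambda^i(E_n)$ has a basis indexed by the subsets of $\{1,\dots,n\}$ of cardinality $i$. Its degenerate part is spanned by the proper subsets. So the normalized complex of $\Lambda^i(E_\bullet)$ is $\FF$, placed in degree $i$. Dually, $(\Lambda^b)^\bullet$ is quasi-isomorphic to the sum of the $\Lambda^{b-k}$, placed in cohomological degree $k$. The result now follows from Theorem \ref{ext}.
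\end{proof}

\section{Application: growth of functors and polynomial functors}\label{s5}

\subsection{The optimal growth condition}

\begin{thm}\label{growth}
If $F\in\Fq$ is not in the essential image of $\iota$, then
$$\liminf_{\dim W\to\infty}\frac{\dim F(W)}{|K|^{\dim W}}\ \ge\ \frac{1}{|K|(|K|-1)}.$$
Equality holds for $F=L(D,K,K)$, where $D$ is a line on which $q$ vanishes.
\end{thm}

Let $\nu_D(W)=|\Emb(D,W)|/|O(D)|$ be the number of subspaces of $W$ isometric to $D$.

\begin{lm}\label{count}
For $D\ne0$, we have $\liminf\nu_D(W)/|K|^{\dim W}\ge1/(|K|(|K|-1))$, as the dimension of the nondegenerate space $W$ tends to infinity. If $D$ is a line on which $q$ vanishes, the ratio converges to this bound.
\end{lm}

\begin{proof}
Let $n=\dim W$ and $d=\dim D$. For each $c\in K$, the equation $q(w)=c$ has $|K|^{n-1}+O(|K|^{n/2})$ solutions in $W$ \cite[\S6.2]{LN}. If $d=1$, then $|O(D)|\le|K|-1$, with equality when $q$ vanishes on $D$. This settles the case $d=1$.

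Suppose that $d\ge2$. Since $K$ is finite, $W$ contains a hyperbolic space $E\oplus E^*$ with $m=\dim E\ge(n-2)/2$. Choose a bilinear form $\beta$ on $D$ with $q(x)=\beta(x,x)$. If $u:D\to E$ is injective and $w:D\to E^*$ satisfies $w(x)(uy)=\beta(x,y)$ for all $x,y$, then $(u,w)$ is an embedding. For $m\ge d$ there are at least $|K|^{d(m-d)}$ choices of $u$, and for each of them there are $|K|^{d(m-d)}$ choices of $w$. Thus $|\Emb(D,W)|\ge|K|^{d(n-2-2d)}$, and the ratio tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
By Theorem \ref{product}, $F$ has a nonzero component $Y\in\F_D$ for some $D\ne0$. Choose $X$ with $Y(X)\ne0$. By Lemma \ref{Dspaces}(3), $X$ is a retract of every $D$-space of dimension at least $\dim X$. So if $\dim W\ge\dim X$, each summand $Y(W_A)$ of $F(W)$ is nonzero, and $\dim F(W)\ge\nu_D(W)$. For $F=L(D,K,K)$ this is an equality. Now apply Lemma \ref{count}.
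\end{proof}

\subsection{Polynomial functors}
For a nondegenerate space $H$, let $\Delta_HF(V)$ be the kernel of the map $F(V\bot H)\to F(V)$ induced by the canonical retraction. Then $F(V\bot H)\simeq F(V)\oplus\Delta_HF(V)$ naturally, so $\Delta_H$ is an exact functor.

Theorem 4.5 of \cite{V3} states that $F$ comes from $\F$ if all sufficiently long composites of $\Delta_{H_0}$ and $\Delta_{H_1}$ annihilate it. One difference functor is enough.

\begin{cor}
Let $H\neq0$ be nondegenerate. If $\Delta_H^nF=0$ for some $n$, then $F$ is in the essential image of $\iota$.
\end{cor}

\begin{proof}
Let $F'\subset F$ be generated by one element. It is a quotient of some $P_V$, so its values are finite dimensional, and $\Delta_H^nF'=0$ by exactness. The $n$-th finite difference of the function $m\mapsto\dim F'(H^{\bot m})$ is therefore zero, and this function is a polynomial. By Theorem \ref{growth}, $F'$ lies in $\F_0$. Since $F$ is the sum of these subfunctors, its components in $\F_D$ vanish for all $D\ne0$.
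\end{proof}

\end{document}
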